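# Random Horn formulas: uniform asymptotics, the critical window, and a corrected limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choose $m$ independent uniform Horn clauses of length at most $k$ on $n$ variables. We determine the probabilities of both satisfiability and unsatisfiability up to a factor $1+O(n^{-1/4}\log^{5/4}n)$, uniformly for all $2\le k\le n$ and all $m$. For $k\ge3$ we also obtain a uniform expansion with additive error $O(n^{-2})$. For $k=2$ we find a critical window of width $n^{-1/4}$ and compute its scaling functions. The limit law for unbounded $k$ is a series over labelled acyclic digraphs, and the infinite product previously stated for this limit is incorrect.

## 1. Introduction

A Horn clause is a nonempty disjunction of literals on distinct variables, at most one of which is positive. For $2\le k\le n$, the number of Horn clauses of length at most $k$ is
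$$H=\sum_{j=1}^k(j+1)\binom nj .$$
Let $\Phi$ consist of $m\ge1$ of these, chosen independently and uniformly. This is Istrate's model $\Omega(k,n,m)$ [2]. Its natural density is
$$a=mn/H .$$

Write clauses as $B\to x$ (*definite*) or $B\to\bot$ (*negative*), where $B$ is a set of variables. The *closure* is the least set of variables closed under the definite clauses, and $T$ denotes its size. The formula is satisfiable if and only if no negative clause has its body inside the closure. In that case positive unit resolution sets exactly $T$ variables.

### 1.1 Previous results

To my knowledge, the best results for this model are Istrate's [1, 2]; I refer to the arXiv versions. They concern the limit $n\to\infty$ at fixed $a$, without error terms.

* For $k=2$, the limiting satisfiability probability is the extinction probability of a Poisson$(a)$ branching process. The limiting mean running time on satisfiable formulas diverges at $a=1$.
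* For fixed $k\ge3$, the limit is expressed as a hitting probability of a time-inhomogeneous queue.
* For $k=n$, and more generally for $k\to\infty$, the limit is stated to be
$$q(a)=1-\prod_{j\ge0}\bigl(1-e^{-2^ja}\bigr). \tag{1}$$
The fixed-$k$ curves are stated to converge pointwise to this curve.

The paper [2] suggests that only $k=2$ has a singular limit curve. It also asks whether the spine of [8] might reveal critical behaviour for larger $k$.

Later work treats different regimes. Moore, Istrate, Demopoulos and Vardi [3] find the limiting satisfiability probability for formulas with linearly many positive unit clauses and a single negative clause. Darling and Norris [4], Darling, Levin and Norris [5], and Goldschmidt [6] study the analogous closure in hypergraphs with linearly many edges. Angel and Kolesnik [7] obtain logarithmic asymptotics for the survival probability of related time-varying branching processes. These papers do not give finite-size estimates for $\Omega(k,n,m)$.

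### 1.2 New results

For $2\le k\le\infty$ put
$$u(s)=\sum_{j=0}^{k-1}\binom sj,\qquad v(s)=\sum_{j=1}^{k}\binom sj=\sum_{i=0}^{s-1}u(i).$$
Let $g_s$ count the acyclic digraphs on $\{1,\dots,s\}$ with all in-degrees less than $k$, with $g_0=1$. Define
$$\pi_s(a)=\frac{g_sa^s}{s!}e^{-au(s)},\qquad p_k(a)=\sum_{s\ge0}\pi_s(a),\qquad S(a)=\sum_{s\ge0}\pi_s(a)e^{-av(s)/n}.$$

**Theorem 1 (all clause lengths and all densities).** Let $\varepsilon_n=n^{-1/4}(\log n)^{5/4}$. Uniformly for $2\le k\le n$ and $m\ge1$,
$$\Pr[\mathrm{SAT}]=(1+O(\varepsilon_n))\;e^a(1-n/H)^m\,S(a),$$
$$\Pr[\mathrm{UNSAT}]=(1+O(\varepsilon_n))\,(1-1/m)\,(1-S(a)).$$

The errors are relative, so the theorem gives the asymptotic value of either probability however small it is.

For the next result, let $y_{(1)}\le\dots\le y_{(s)}$ be the ordered coordinates of a vector $y$, and let $|y|$ be their sum. Put
$$K_s=\{y\in[0,\infty)^s:\ y_{(j)}\le u(j-1)\text{ for }1\le j\le s\}.$$
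Let $\mu_s$ be the average of $|y|$ over $K_s$, and set
$$c_s=\binom s2-a\bigl(su(s)-v(s)-\mu_s\bigr),\qquad \gamma_k(a)=\sum_{s\ge0}c_s\pi_s(a).$$
Let $D_s=1,1,3,25,543,\dots$ be the number of all labelled acyclic digraphs on $s=0,1,2,\dots$ vertices.

**Theorem 2 ($k\ge3$).**

(a) Uniformly for $3\le k\le n$ and $m\ge1$,
$$\Pr[\mathrm{SAT}]=p_k(a)-\frac{\gamma_k(a)}n+O(n^{-2}).$$
Moreover, $\sup_m|\Pr[\mathrm{SAT}]-p_k(a)|=\Theta(1/n)$, uniformly in $k$.

(b) As $k\to\infty$, we have $\sup_{a>0}|p_k(a)-p_\infty(a)|=2^{-k^2/2+O(k\log k)}$. For fixed $a>0$,
$$p_k(a)-p_\infty(a)\sim(e^a-1)\frac{D_ka^k}{k!}e^{-2^ka}.$$

(c) If $k=k(n)\to\infty$, then $\Pr[\mathrm{SAT}]=p_\infty(a)+o(1)$ uniformly in $m$, where
$$p_\infty(a)=\sum_{s\ge0}\frac{D_sa^s}{s!}e^{-2^sa}=e^{-a}+ae^{-2a}+\tfrac32a^2e^{-4a}+\tfrac{25}6a^3e^{-8a}+\cdots.$$
For every $a>0$ we have $p_\infty(a)>q(a)$. No linear rescaling of $a$ makes the two functions equal.

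**Theorem 3 (the critical window for $k=2$).** Let $k=2$ and
$$\psi(\lambda)=\int_0^\infty\frac{(1-e^{-x^2/2})\,e^{-\lambda^2x/2}}{\sqrt{2\pi x^3}}\,dx .$$
If $m=\frac32n\bigl(1+(\lambda+o(1))n^{-1/4}\bigr)$ with $\lambda\in\mathbb R$ fixed, then
$$n^{1/4}\Pr[\mathrm{UNSAT}]\to2\max(\lambda,0)+\psi(\lambda), \tag{2}$$
$$n^{-1/4}\,\mathbb E[T\mid\mathrm{SAT}]\to\int_0^\infty\frac{e^{-(x^2+\lambda^2x)/2}}{\sqrt{2\pi x}}\,dx. \tag{3}$$
Furthermore,
$$n^{1/4}\sup_{m\ge1}|\Pr[\mathrm{SAT}]-p_2(a)|\to\psi(0)=\frac{2^{1/4}\Gamma(3/4)}{\sqrt\pi}=0.822\ldots \tag{4}$$

Thus the corner of $p_2$ at $a=1$ is rounded on the scale $n^{-1/4}$, and the divergent running time is cut off at order $n^{1/4}$. For comparison, the window of random 2-SAT has width $n^{-1/3}$ [8].

The *spine* of $\Phi$ is the set of literals $\ell$ for which some satisfiable $\Xi\subseteq\Phi$ has $\Xi\wedge\ell$ unsatisfiable. The last theorem answers the two questions from [2] mentioned above.

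**Theorem 4 (no singularity for $k\ge3$).** For $3\le k\le\infty$, the function $p_k$ is real-analytic on $(0,\infty)$. As $n\to\infty$ with the density tending to $a>0$, the expected fraction of literals in the spine converges to a positive real-analytic function of $a$. Here $k=\infty$ refers to any sequence $k(n)\to\infty$.

### 1.3 Corrections to the earlier statements

The failure of (1) can be checked directly. The formula is satisfiable on each of the following disjoint events.

* No draw is a positive unit clause. This has probability $(1-n/H)^m\to e^{-a}$.
* Exactly one draw is a positive unit clause $x$, and no draw is $\neg x$ or of the form $x\to y$. This has probability $m(n/H)(1-2n/H)^{m-1}\to ae^{-2a}$.

At $a=1$ these already contribute $0.503\ldots$, whereas $q(1)=0.463\ldots$. The true limit is $0.532\ldots$.

The queue description for fixed $k\ge3$ in [2] is correct after a shift of indices. The arrival means should be $a$, followed by $a(u(s)-u(s-1))$ for $s\ge1$. No result of [1, 2] is used below.

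### 1.4 Method and conventions

We represent the closure by independent thresholds. This idea comes from epidemic theory [9, 10] and is used for bootstrap percolation in [11]. The region $K_s$ is a symmetrized Pitman–Stanley polytope, whose volume counts vector parking functions [12, 13]. A related bijection between acyclic digraphs and parking functions appears in [14]. We turn the threshold representation into an exact formula for each fixed $m$ and then estimate it uniformly.

Throughout, $n$ is sufficiently large. The positive constants $c,C$ and all implied constants are absolute unless a parameter has been fixed. We write $(n)_s$ for the falling factorial and put
$$x_s=au(s),\qquad \ell_s=s+x_s .$$
The function $u$ is strictly increasing, and
$$u(s)\ge s+1,\qquad s^2/2\le v(s)\le su(s),\qquad m\ge\tfrac32an .$$
For $k\ge3$ we also have
$$u(s)\ge s^2/2,\qquad v(s)\ge s^3/6,\qquad m\ge an^2/2 .$$

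## 2. An exact formula

In the *Poisson model of density $b$*, each clause independently has Poisson multiplicity with mean $t=b/n$. Conditioned on having $m$ clauses, this is the original model.

**Lemma 5.** Let $E_1,\dots,E_n$ be independent exponentials of mean one. In the Poisson model, $T$ has the law of the variable in $\{0,\dots,n\}$ defined by
$$T\ge s\iff E_{(j)}\le t\,u(j-1)\quad\text{for all }j\le s. \tag{5}$$
Also, $\operatorname{vol}K_s=g_s$. In particular, $g_s\le u(s)^s$.

*Proof.* Process derived variables one at a time. Let $W_s$ be the set of the first $s$ processed variables. Let $A_s\supseteq W_s$ be the set of heads of present definite clauses with body in $W_s$. If $|A_s|=s$, stop; then $T=s$. Otherwise process an element of $A_s\setminus W_s$.

Initially, each variable belongs to $A_0$ independently with probability $1-e^{-t}$. At the step from $s$ to $s+1$, each variable outside $A_s$ has $u(s+1)-u(s)$ previously unexamined clauses that could derive it. It therefore joins independently with probability $1-e^{-t(u(s+1)-u(s))}$. By memorylessness, the process $\#\{i:E_i\le tu(s)\}$ has the same initial law and transitions as $|A_s|$. This proves (5).

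Choosing which exponentials are the $s$ smallest gives
$$\Pr[T=s]=\binom ns e^{-t(n-s)u(s)}\,t^s\int_{K_s}e^{-t|y|}\,dy. \tag{6}$$
This argument did not need $k\le n$. Take $n=s$ and let $t\to0$. The right side is $t^s\operatorname{vol}K_s+O_s(t^{s+1})$.

On the other hand, deriving all $s$ variables requires at least one clause $B_x\to x$ for each $x$. Such a set of $s$ clauses derives every variable exactly when the digraph with in-neighbourhoods $B_x$ is acyclic. So the left side is $g_st^s+O_s(t^{s+1})$. ∎

Return to fixed $m$ and write $P_s=\Pr[T=s,\mathrm{SAT}]$. An assignment with $s$ true variables violates exactly
$$f(s)=(n-s)u(s)+v(s)$$
of the $H$ clauses.

**Proposition 6.** For $0\le s\le\min(n,m)$,
$$P_s=\binom ns\frac{(m)_s}{H^s}\int_{K_s}\Bigl(1-\frac{f(s)+|y|}H\Bigr)^{m-s}dy. \tag{7}$$
For larger $s$ we have $P_s=0$. The same formula with $f(s)-v(s)$ in place of $f(s)$ gives $\Pr[T=s]$.

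*Proof.* In the Poisson model the negative clauses are independent of the closure, so requiring satisfiability multiplies (6) by $e^{-tv(s)}$. The total number of clauses is Poisson with mean $tH$. Hence
$$\sum_{m\ge0}\frac{(tH)^m}{m!}\,\Pr\nolimits_m[T=s,\mathrm{SAT}]=\binom ns t^s\int_{K_s}e^{t(H-f(s)-|y|)}dy .$$
Compare coefficients of $t^m$. The proof for $\Pr[T=s]$ is identical. ∎

The base of the power in (7) is nonnegative. Indeed, for $s\ge1$ we have $|y|\le v(s)\le su(s-1)$ on $K_s$. The last quantity counts the definite clauses on the $s$ true variables, none of which is violated.

Two tail bounds follow. First, $1-\alpha-\beta\le(1-\alpha)(1-\beta)$ gives $P_s\le\Pr[T=s](1-v(s)/H)^{m-s}$. Thus, for any integer $L\ge0$,
$$\Pr[T\ge L,\mathrm{SAT}]\le e^{-av(L)/(4n)}\qquad\text{if }m\ge4n/3. \tag{8}$$
Second, dropping $|y|$ from (7) and using $f(s)\ge(n-s)u(s)$ gives, for $s<n$,
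$$P_s\le\frac{g_s}{u(s)^s}\Bigl(1-\frac sn\Bigr)^{-s}\Pr\bigl[\operatorname{Bin}(m,f(s)/H)=s\bigr]. \tag{9}$$
The mean of this binomial is at least $(1-s/n)x_s$.

**Lemma 7.** We have $|c_s|\le\ell_s^2$. If $m\ge n$ and $\ell_s\le n^{1/3}$, then
$$P_s=\pi_s\Bigl(1-\frac{c_s}n+O\Bigl(\frac{\ell_s^4}{n^2}+\frac{\ell_s^2}m\Bigr)\Bigr)=\pi_s\bigl(1+O(\ell_s^2/n)\bigr).$$

*Proof.* Let $Y$ be uniform on $K_s$. Put
$$W=su(s)-v(s)-|Y|,\qquad z=x_s-aW/n .$$
Then $|W|\le su(s)$, which gives $|c_s|\le\ell_s^2$ and, for $s\le n$, also $0\le z\le2x_s$. Formula (7) becomes
$$\frac{P_s}{\pi_s}=\mathbb E\Bigl[\frac{(n)_s}{n^s}\,\frac{(m)_s}{m^s}\,e^{x_s}\Bigl(1-\frac zm\Bigr)^{m-s}\Bigr]. \tag{10}$$
The logarithm of the expression inside the expectation is
$$-\frac1n\binom s2+\frac{aW}n+O\Bigl(\frac{s^3}{n^2}+\frac{\ell_s^2}m\Bigr).$$
This is $O(\ell_s^2/n)=o(1)$. Exponentiate and average. ∎

### The limiting variable

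Let $\xi_0,\xi_1,\dots$ be independent exponentials of mean one, and let $\Gamma_j=\xi_1+\dots+\xi_j$. Define
$$\tau(a)=\min\{s\ge0:\Gamma_{s+1}>au(s)\}\in\{0,1,\dots,\infty\}.$$
The density of $(\Gamma_1,\dots,\Gamma_s)$ is $e^{-y_s}$ on $0<y_1<\dots<y_s$. So Lemma 5 gives, for $s\ge1$ and $w\ge au(s-1)$,
$$\Pr[\tau\ge s,\ \Gamma_{s+1}>w]=\frac{g_sa^s}{s!}e^{-w},\qquad \Pr[\tau\ge s]\le\frac{g_sa^s}{s!}. \tag{11}$$
Consequently $\pi_s=\Pr[\tau=s]$ and $p_k(a)=\Pr[\tau<\infty]$. With $v(\infty)=\infty$,
$$U(a):=1-S(a)=\Pr\bigl[\xi_0\le a\,v(\tau(a))/n\bigr].$$
In particular, $U$ is nondecreasing and $U(a)\le\Pr[\tau\ge1]\le a$. It follows that
$$U(a)/m\le1/n. \tag{12}$$

We couple (5) to $\tau$ through Rényi's representation of exponential order statistics:
$$nE_{(j)}=\sum_{i=1}^j\frac n{n-i+1}\xi_i,\qquad\text{so}\qquad\Gamma_j\le nE_{(j)}\le\frac{\Gamma_j}{1-(j-1)/n}. \tag{13}$$

## 3. Proof of Theorem 1

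### 3.1 Unsatisfiability when $a\le n^{-1/4}$

By (11),
$$U(a)=\pi_1(1-e^{-a/n})+\sum_{s=2}^6O(a^{s+1}/n)+O(a^7)=(1+O(a))\,a^2/n .$$

The formula is unsatisfiable if exactly two draws are unit clauses and they are complementary. Hence
$$\Pr[\mathrm{UNSAT}]\ge\frac{(m)_2\,n}{H^2}\Bigl(1-\frac{2n}H\Bigr)^{m-2}\ge\Bigl(1-\frac1m\Bigr)\frac{a^2}n(1-2a).$$

Conversely, an unsatisfiable formula contains one of the following:

* seven definite clauses that derive seven variables;
* for some $1\le s\le6$, a set of $s$ definite clauses that derive $s$ variables, together with a negative clause on those variables.

A union bound gives
$$\Pr[\mathrm{UNSAT}]\le\binom n7g_7\frac{m^7}{H^7}+\sum_{s=1}^6\binom nsg_sv(s)\frac{(m)_{s+1}}{H^{s+1}}=\Bigl(1-\frac1m\Bigr)\frac{a^2}n+O\Bigl(\frac{a^3}n\Bigr).$$
For $m\ge2$ this proves the estimate with relative error $O(a)$. For $m=1$ both sides of the estimate vanish.

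### 3.2 Unsatisfiability when $a\ge n^{-1/4}$

Here $m\ge n^{3/4}$, and monotonicity gives $U(a)\ge cn^{-3/2}$. It therefore suffices to prove
$$\Pr[\mathrm{UNSAT}]=(1+O(\varepsilon_n))U(a)+O(n^{-3}). \tag{14}$$

**Parameters.** Set $L=\lceil30\log n\rceil$ if $k=2$ and $a\le1/2$, and set $L=\lceil30\sqrt{n\log n}\rceil$ otherwise. Put
$$\eta=4\sqrt{(\log n)/m},\qquad\delta=\eta+2L/n .$$
In the first case $\delta=O(n^{-3/8}\sqrt{\log n})$. In the second case $m\ge3n/4$, so $\delta=O(\sqrt{(\log n)/n})$. In both cases,
$$\delta\sqrt{L\log n}=O(\varepsilon_n). \tag{15}$$

**Truncation.** Define
$$U_L(b)=\Pr\bigl[\xi_0\le b\,v(\min(\tau(b),L))/n\bigr].$$
This is nondecreasing in $b$. For $ae^{-\delta}\le b\le ae^\delta$,
$$0\le U(b)-U_L(b)\le\Pr[\tau(b)\ge L]\,e^{-bv(L)/n}\le n^{-3}. \tag{16}$$
If $k=2$ and $a\le1/2$, the last inequality follows from $\Pr[\Gamma_L\le0.6L]\le e^{-L/10}$. If $k=2$ and $a>1/2$, it follows from $v(L)\ge L^2/2$. If $k\ge3$, it follows from $v(L)\ge L^3/6$.

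**Comparison with the formula.** Let $\widetilde U(b)$ be the unsatisfiability probability in the Poisson model. It equals $\Pr[\xi_0\le bv(T)/n]$, so (5) and (13) give
$$U_L\bigl(b(1-L/n)\bigr)\le\widetilde U(b)\le U(b).$$
By Chernoff's bound, $\Pr[\operatorname{Po}(me^\eta)<m]$ and $\Pr[\operatorname{Po}(me^{-\eta})>m]$ are at most $n^{-3}$. Adding clauses preserves unsatisfiability, so
$$\widetilde U(ae^{-\eta})-n^{-3}\le\Pr[\mathrm{UNSAT}]\le\widetilde U(ae^\eta)+n^{-3}.$$
Together with (16), this yields
$$U_L(ae^{-\delta})-n^{-3}\le\Pr[\mathrm{UNSAT}]\le U_L(ae^\delta)+2n^{-3}. \tag{17}$$

**Changing the density.** Let $d=L+1$ and $\xi=(\xi_0,\dots,\xi_L)$. The event defining $U_L(b)$ has the form $\{\xi/b\in G\}$ for a set $G$ that does not depend on $b$. Thus $U_L(b)=\int_Gb^de^{-b|y|}dy$, and
$$U_L(be^{-\delta})=\mathbb E\bigl[\mathbf 1_{\{\xi/b\in G\}}\exp\bigl(-d\delta+(1-e^{-\delta})|\xi|\bigr)\bigr].$$
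For $r=\sqrt{6d\log n}$ we have $\Pr[|\xi|<d-r]\le e^{-r^2/(2d)}=n^{-3}$. Outside this event, the exponent is at least $-d\delta^2/2-\delta r$. By (15),
$$U_L(be^{-\delta})\ge e^{-C\varepsilon_n}\bigl(U_L(b)-n^{-3}\bigr).$$
Apply this with $b=a$ and with $b=ae^\delta$. Then (16) and (17) give (14).

### 3.3 Satisfiability

If $a\le100$, then $S(a)\ge e^{-100}$ and $e^a(1-n/H)^m=1+O(1/n)$. The result follows from the unsatisfiability estimate and (12).

Suppose $a\ge100$, so that $m\ge150n$. Since $P_0=(1-n/H)^m$, we must compare $\sum_sP_s/P_0$ with $e^aS(a)$. Both series have nonnegative terms and begin with the term $1$, so an additive estimate suffices.

For $s<n$,
$$f(s+1)-f(s)=(n-s-1)(u(s+1)-u(s))\ge0 .$$
Thus $f(s)\ge f(1)=2n-1\ge3n/2$ for $1\le s\le n$. For these $s$, Bernoulli's inequality gives
$$\frac{(1-f(s)/H)^{m-s}}{P_0}\le\Bigl(1-\frac nH\Bigr)^{(m-s)f(s)/n-m}\le e^{-af(s)/(4n)}. \tag{18}$$

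For $s>n/2$, use $P_s\le\binom ns(1-f(s)/H)^m$ and $f(s)\ge n^2/8$. By (18), these terms contribute at most $2^ne^{-an/32}\le e^{-n}$ to $\sum_sP_s/P_0$.

For $1\le s\le n/2$ we have $af(s)/n\ge x_s/2$ and $x_s\ge100s$. By (7) and (18),
$$\frac{P_s}{P_0}\le\frac{x_s^s}{s!}e^{-x_s/8}\le16^se^{-x_s/16}\le e^{-x_s/32}. \tag{19}$$
The same bound holds for $e^a\pi_s$ for every $s\ge1$, because $x_s-a\ge x_s/2$. Since $x_{s+1}-x_s\ge100$, the terms with $s\ge1$ and $x_s>32\log n$ contribute $O(1/n)$ to both series.

For each remaining $s\ge1$, both $a$ and $\ell_s$ are $O(\log n)$. Lemma 7 gives $P_s/\pi_s=1+O(\log^2n/n)$. The factors $e^aP_0$ and $e^{-av(s)/n}$ are also $1+O(\log^2n/n)$. Summing completes the proof. ∎

The bound on $e^a\pi_s$ also shows that
$$p_k(a)\sim e^{-a}\quad\text{as }a\to\infty,\text{ uniformly in }2\le k\le\infty. \tag{20}$$

## 4. Proof of Theorem 2

**Lemma 8.** For $3\le k\le\infty$, all $a>0$ and all $s$, we have $\pi_s\le Ce^{-\ell_s/60}$. If $3\le k\le n$ and $s\le n/100$, then also $P_s\le Ce^{-\ell_s/60}$.

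*Proof.* Let $s\ge24$ and $h=\lfloor s/2\rfloor$. Since $\binom hj\le2^{-j}\binom sj$ and $u(s)\ge s^2/2$,
$$u(h)\le u(s)/4+s\le u(s)/3 .$$
Every point of $K_s\subseteq[0,u(s)]^s$ has at least $s/2$ coordinates not exceeding $u(h)$. Hoeffding's inequality gives
$$g_s/u(s)^s\le\Pr[\operatorname{Bin}(s,1/3)\ge s/2]\le e^{-s/18}.$$
Hence $g_s/u(s)^s\le Ce^{-s/18}$ for all $s$.

If $Z$ is Poisson or binomial with mean $x$, then
$$\Pr[Z=s]\le e^{s/36}\,\mathbb Ee^{-Z/36}\le e^{s/36-x/37}.$$
Apply this to $\pi_s=g_su(s)^{-s}\Pr[\operatorname{Po}(x_s)=s]$ and to (9). In (9), the mean is at least $0.99x_s$ and $(1-s/n)^{-s}\le e^{s/99}$. ∎

### Part (a)

Since $\ell_{s+1}-\ell_s\ge1$, Lemma 8 gives $\sum_s\pi_s\ell_s^4\le C$. In particular, $|\gamma_k(a)|\le C$. For $a\le1$, Cauchy–Schwarz and (11) give
$$\sum_{s\ge3}\pi_s\ell_s^2\le O(a^3)+C\Pr[\tau\ge6]^{1/2}=O(a^3).$$
Also $c_0=0$, $c_1=-a/2$, $c_2=1+O(a)$, $\pi_1=ae^{-2a}$ and $\pi_2=\frac32a^2e^{-4a}$. Therefore, uniformly in $k\ge3$ and $a>0$,
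$$\sum_s\pi_s\ell_s^2=O(a),\qquad\gamma_k(a)=a^2+O(a^3). \tag{21}$$

Suppose first that $a<3/n$. By §3.1, (11) and (21), each of $\Pr[\mathrm{UNSAT}]$, $1-p_k(a)$ and $\gamma_k(a)$ is $O(a^2)=O(n^{-2})$. So the expansion holds.

Now let $a\ge3/n$, so that $m\ge3n/2$. By (8) and $v(s)\ge s^3/6$, we have $\sum_{s>n/100}P_s\le e^{-cn}$. By Lemma 8, all other terms with $\ell_s>n^{1/3}$ contribute $O(e^{-cn^{1/3}})$ to $\sum P_s$, $\sum\pi_s$ and $\sum c_s\pi_s$. Applying Lemma 7 to the remaining terms gives
$$\Pr[\mathrm{SAT}]=p_k(a)-\gamma_k(a)/n+O(n^{-2}+a/m).$$
Since $a/m\le2/n^2$, this proves the expansion and the upper bound $O(1/n)$.

For the lower bound, use (21) to choose an absolute $a_0>0$ such that $\gamma_k(a)\ge a_0^2/2$ on $[a_0,2a_0]$. The possible densities are spaced $n/H=o(1)$ apart, so one of them lies in this interval.

### Part (b)

Define $\tau_k$ and $\tau_\infty$ from the same sequence $(\Gamma_j)$. Then $\tau_k\le\tau_\infty$. They agree when $\tau_k<k$, because $u(s)=2^s$ for $s<k$. Thus
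$$0\le p_k-p_\infty=\Pr[\tau_k<\infty=\tau_\infty]\le\Pr[k\le\tau_k<\infty]. \tag{22}$$

Put $M_k=(e^a-1)D_ka^ke^{-2^ka}/k!$. We have $g_k=D_k$ and $u(k)=2^k-1$. By (11), $M_k$ is the probability that $\tau_k=k$ and $\Gamma_{k+1}\le2^ka$. If in addition $\xi_{j+2}\le2^ja$ for all $j\ge k$, then $\tau_\infty=\infty$. Hence
$$p_k-p_\infty\ge M_k\prod_{j\ge k}(1-e^{-2^ja}). \tag{23}$$

*Fixed $a$.* The product in (23) tends to one. Comparing the two series term by term gives
$$p_k-p_\infty\le M_k+\sum_{s>k}\Pr[\tau_k=s].$$
For large $k$ and $s>k$, the bound $x_s\ge as^2/2$ gives
$$\Pr[\tau_k=s]\le x_s^se^{-x_s}/s!\le4^se^{-3x_s/4}\le e^{-2x_s/3}.$$
Since $x_{k+1}=a(2^{k+1}-k-2)$ and $x_{s+1}-x_s\ge a$, the sum is at most $\exp(-(\frac43-o(1))2^ka)=o(M_k)$.

*The supremum.* Take $a=2^{-k}$ in (23) and use $D_k\ge2^{\binom k2}$. This gives the lower bound $2^{-k^2/2-O(k\log k)}$.

For the upper bound, if $a\le k^32^{-k}$, then (22) is at most
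$$\prod_{j=1}^k\Pr[\xi_j\le2^{j-1}a]\le a^k2^{\binom k2}\le2^{-k^2/2+O(k\log k)}.$$
If $a>k^32^{-k}$, then $\ell_k\ge k^3/2$, and Lemma 8 bounds (22) by $Ce^{-k^3/120}$.

### Part (c)

The convergence follows from (a) and (b). Next,
$$1-p_\infty(a)=\Pr[\Gamma_j\le2^{j-1}a\ \ \forall j\ge1],\qquad1-q(a)=\Pr[\xi_j\le2^{j-1}a\ \ \forall j\ge1].$$
The first event is contained in the second. Their difference has positive probability: take $\xi_1\in(a/2,a)$, $\xi_2\in(3a/2,2a)$ and $\xi_j\le2^{j-1}a$ for $j\ge3$. So $p_\infty(a)>q(a)$.

Finally, both functions are asymptotic to $e^{-a}$ as $a\to\infty$, by (1) and (20). An identity $p_\infty(a)\equiv q(\beta a)$ would therefore force $\beta=1$, which we have just excluded. ∎

## 5. Proof of Theorem 3

For $k=2$ we have $u(s)=s+1$, $v(s)=s(s+1)/2$ and $a=2m/(3n+1)$. The digraphs counted by $g_s$ are rooted forests, so $g_s=(s+1)^{s-1}$. Write $j=s+1$ and $I(a)=a-1-\log a$. By Stirling's formula,
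$$\pi_s=\frac{(aj)^{j-1}e^{-aj}}{j!}=\bigl(1+O(1/j)\bigr)\frac{e^{-jI(a)}}{a\sqrt{2\pi j^3}}. \tag{24}$$
This is the Borel distribution, the law of the total progeny of a Poisson$(a)$ branching process. Thus $p_2(a)$ is the least root of $p=e^{a(p-1)}$. In particular, $p_2(a)=1$ for $a\le1$, and $1-p_2(1+h)=2h+O(h^2)$ as $h\downarrow0$.

### Proof of (2)

Write $U(a)=1-p_2(a)+\Delta(a)$, where
$$\Delta(a)=\sum_s\pi_s\bigl(1-e^{-av(s)/n}\bigr).$$
In the window, $a=1+(\lambda+o(1))n^{-1/4}$ and $\sqrt n\,I(a)\to\lambda^2/2$.

Express $n^{1/4}\Delta(a)$ as the integral of a step function by setting $j=\lceil x\sqrt n\rceil$. By (24), this function converges pointwise to the integrand defining $\psi(\lambda)$, and it is bounded by $C\min(1,x^{-3/2})$. Dominated convergence gives $n^{1/4}\Delta(a)\to\psi(\lambda)$. Theorem 1 now gives (2).

### Proof of (3)

We claim that in the window, uniformly for $s\le n^{3/5}$,
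$$P_s=(1+o(1))\,\pi_s\,e^{-s^2/(2n)}. \tag{25}$$
Use (10). Since $su(s)=2v(s)$, we now have $W=v(s)-|Y|\ge0$. Expanding to second order, the logarithm of the expression inside the expectation is
$$-\frac{s^2}{2n}-\frac{(z-s)^2}{2m}+\frac{aW}n+O(n^{-1/5}).$$
Here $z-s=O(1+sn^{-1/4}+s^2/n)=O(n^{7/20})$, so the second term is $o(1)$. It remains to show that $\mathbb Ee^{aW/n}\to1$.

The set $K_s$ occupies a fraction $1/(s+1)$ of the cube $[0,s+1]^s$. Under the uniform law on that cube, $|y|$ has mean $v(s)$. Jensen's inequality and Hoeffding's lemma therefore give, with $r=n^{1/10}$,
$$1\le\mathbb Ee^{aW/n}\le\bigl(\mathbb Ee^{raW/n}\bigr)^{1/r}\le\Bigl((s+1)\exp\frac{r^2a^2s(s+1)^2}{8n^2}\Bigr)^{1/r}=1+o(1).$$
This proves (25).

By (8), $\sum_{s>n^{3/5}}sP_s\le ne^{-cn^{1/5}}$. Substitute (24) and (25) into the rest of $n^{-1/4}\sum_ssP_s$, and again set $j=\lceil x\sqrt n\rceil$. Dominated convergence, with majorant $Cx^{-1/2}e^{-x}$, gives the integral in (3). Since $\Pr[\mathrm{SAT}]\to1$, this proves (3).

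### Proof of (4)

Taking $\lambda=0$ in (2) gives the lower bound. For the upper bound we consider three ranges.

**Range $a\le1+n^{-1/10}$.** For $a\ge1$ in this range, replace $e^{-jI(a)}$ by $1$ in the proof of (2). This gives, uniformly,
$$\Delta(a)\le(\psi(0)+o(1))n^{-1/4}.$$
The same bound holds for $a\le1$, since then $\Delta(a)=U(a)\le U(1)=\Delta(1)$. Throughout the range, $U(a)=O(n^{-1/10})$. So Theorem 1 and (12) give
$$p_2(a)-\Pr[\mathrm{SAT}]=\Delta(a)+o(n^{-1/4}).$$

**Range $1+n^{-1/10}\le a\le\log n$.** For $s\le n^{1/4}$, Lemma 7 gives $P_s=\pi_s(1+O(n^{-1/2}\log^2n))$. For $s>n^{1/4}$, (24) gives $\pi_s\le C\exp(-csn^{-1/5})$.

For $n^{1/4}<s\le n^{2/3}$, the binomial in (9) has mean at least $(1+\frac12n^{-1/10})s$. By Chernoff's bound,
$$P_s\le\exp\bigl(2s^2/n-csn^{-1/5}\bigr)\le\exp\bigl(-\tfrac c2sn^{-1/5}\bigr).$$
Finally, (8) gives $\sum_{s>n^{2/3}}P_s\le e^{-cn^{1/3}}$. The total difference is therefore $o(n^{-1/4})$.

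**Range $a\ge\log n$.** Both probabilities are $O(1/n)$, by (20) and Theorem 1. ∎

## 6. Proof of Theorem 4

**Analyticity and positivity.** For complex $a$ with $\operatorname{Re}a>0$,
$$|\pi_s(a)|\le\frac{(|a|u(s))^s}{s!}e^{-u(s)\operatorname{Re}a}\le\Bigl(\frac{2|a|}{\operatorname{Re}a}\Bigr)^se^{-u(s)\operatorname{Re}a/2}.$$
Since $u(s)\ge s^2/2$, the series for $p_k$ converges locally uniformly on this half-plane. Hence $p_k$ is holomorphic there.

For real $a>0$, the inequality $u(j)-u(j-1)\ge j$ gives
$$1-p_k(a)\ge(1-e^{-a})\prod_{j\ge1}(1-e^{-aj})>0.$$

Define $\tau^+$ as we defined $\tau$, with $u(s+1)$ in place of $u(s)$, and let $p_k^+(a)=\Pr[\tau^+<\infty]$. As in (11),
$$\Pr[\tau^+=s]=g_s^+a^se^{-au(s+1)}/s!,$$
where $g_s^+\le u(s+1)^s$ is a volume that does not depend on $a$. So $p_k^+$ is analytic by the same argument.

We show that the expected spine fraction tends to
$$1-\tfrac12\bigl(p_k(a)+p_k^+(a)\bigr), \tag{26}$$
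which is positive and analytic. The spine grows when clauses are added, and (26) is continuous. It therefore suffices to treat the Poisson model at fixed density $a$.

**The closure.** Under the coupling (13), with probability $1-o(1)$,
$$\text{either}\quad T=\tau<\infty,\qquad\text{or}\quad T=n\text{ and }\tau=\infty. \tag{27}$$
Indeed, for each fixed $j$ we have $nE_{(j)}\to\Gamma_j$, and almost surely $\Gamma_j\ne au(j-1)$. If $k(n)\to\infty$, then $u(j-1)$ is eventually $2^{j-1}$.

To handle large $j$, note that $u(j-1)\ge(j-1)^2/2$. For $j\le n/2$ we have $nE_{(j)}\le2\Gamma_j$, and $\Gamma_j/j\to1$ almost surely. For $j>n/2$ we use $nE_{(j)}\le nE_{(n)}\le2n\log n$, which holds with probability $1-o(1)$. Thus the probability that $nE_{(j)}>au(j-1)$ for some $J\le j\le n$ tends to zero as $n\to\infty$ and then $J\to\infty$. This proves (27).

**Negative literals.** The literal $\neg x$ belongs to the spine exactly when $x$ belongs to the closure. For one direction, the definite clauses form a satisfiable subformula that implies every variable in the closure. For the other, the least model of any satisfiable subformula lies inside the closure. By symmetry and (27),
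$$\Pr[\neg x\text{ is in the spine}]=\mathbb ET/n\to1-p_k(a).$$

**Positive literals.** Explore the closure of $\Phi\wedge x$, processing $x$ first. The proof of Lemma 5 applies with $n-1$ exponentials and with $u(s+1)$ in place of $u(s)$. The proof of (27) also applies. So, with probability $1-o(1)$, this closure has size $1+\tau^+$ when $\tau^+<\infty$, and contains every variable otherwise.

On the event $\tau^+<\infty$, the probability that a negative clause lies inside this closure tends to zero. If there is no such clause, then $\Phi\wedge x$ is satisfiable and $x$ is not in the spine.

Suppose instead that the closure contains every variable. With probability $1-o(1)$ some negative clause contains $\neg x$, since the number of such clauses is Poisson with mean at least $\frac an\binom{n-1}2$. Let $\Xi$ consist of one such clause and all definite clauses of $\Phi$ whose head is not $x$. Setting $x$ false and every other variable true satisfies $\Xi$. But $\Xi\wedge x$ forces every variable to be true, so it is unsatisfiable.

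Hence $\Pr[x\text{ is in the spine}]\to1-p_k^+(a)$. This proves (26). ∎

## References

1. G. Istrate, *The phase transition in random Horn satisfiability and its algorithmic implications*, Random Structures & Algorithms 20 (2002). arXiv:cs/9912001.
2. G. Istrate, *On the satisfiability of random k-Horn formulae*, in Graphs, Morphisms and Statistical Physics, DIMACS Series 63 (2004). arXiv:cs/0007029.
3. C. Moore, G. Istrate, D. Demopoulos and M. Y. Vardi, *A continuous–discontinuous second-order transition in the satisfiability of random Horn-SAT formulas*, Random Structures & Algorithms 31 (2007). arXiv:math/0505032.
4. R. W. R. Darling and J. R. Norris, *Structure of large random hypergraphs*, Ann. Appl. Probab. 15 (2005).
5. R. W. R. Darling, D. A. Levin and J. R. Norris, *Continuous and discontinuous phase transitions in hypergraph processes*, Random Structures & Algorithms 24 (2004).
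6. C. Goldschmidt, *Critical random hypergraphs: the emergence of a giant set of identifiable vertices*, Ann. Probab. 33 (2005).
7. O. Angel and B. Kolesnik, *Thresholds for contagious sets in random graphs*, arXiv:1611.10167.
8. B. Bollobás, C. Borgs, J. T. Chayes, J. H. Kim and D. B. Wilson, *The scaling window of the 2-SAT transition*, Random Structures & Algorithms 18 (2001).
9. T. Sellke, *On the asymptotic distribution of the size of a stochastic epidemic*, J. Appl. Probab. 20 (1983).
10. G. Scalia-Tomba, *Asymptotic final-size distribution for some chain-binomial processes*, Adv. Appl. Probab. 17 (1985).
11. S. Janson, T. Łuczak, T. Turova and T. Vallier, *Bootstrap percolation on the random graph $G_{n,p}$*, Ann. Appl. Probab. 22 (2012).
12. R. P. Stanley and J. Pitman, *A polytope related to empirical distributions, plane trees, parking functions, and the associahedron*, Discrete Comput. Geom. 27 (2002).
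13. J. P. S. Kung and C. Yan, *Gončarov polynomials and parking functions*, J. Combin. Theory Ser. A 102 (2003).
14. M. Gruda and Y. Peled, *Asymptotic enumeration of minimally d-rigid graphs*, arXiv:2611.39673.
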